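\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\perm}{\mathop{\rm perm}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\numberwithin{equation}{section}
\begin{document}

\title{\bf THE SHARP HADAMARD TYPE INEQUALITY FOR PERMANENTS WITH UNEQUAL EXPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the permanent of an $N\times N$ complex matrix by the product of the
$\ell_{p_j}$ norms of its columns, each column having its own exponent. For all
$p_1,\dots,p_N$ in $[1,2]$ we prove that the best constant is the maximum of
$|S|!/|S|^{\sum_{j\in S}1/p_j}$ over all sets $S$ of columns. The case $p_j=2$ is
the inequality of Carlen, Lieb and Loss, and the case of equal exponents is a
theorem of Bristiel and Caputo.

The formula can fail if exponents larger than $2$ are allowed. Nonetheless, we
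determine all exponents in $[1,\infty]^N$ for which the inequality holds with
constant one. We also prove a conjecture of Samorodnitsky in which the exponent
of a column depends on the size of its support.
\end{abstract}

\centerline{Mathematics subject classification numbers: 15A15, 15A45, 94A17}

\section{Introduction}

Consider an $N\times N$ complex matrix $F$ with columns $\vec f_1,\dots,\vec f_N$,
and write $|\vec f|_p$ for the $\ell_p$ norm of a vector. Carlen, Lieb and Loss
\cite{CLL} proved the following counterpart of Hadamard's determinant inequality:
\begin{equation}\label{cll}
|\perm(F)|\le \frac{N!}{N^{N/2}}\prod_{j=1}^N|\vec f_j|_2\ .
\end{equation}
Our main result gives the sharp constant when the exponents are lowered
independently of one another.

\begin{thm}\label{thm1}
If $2\ge p_1\ge p_2\ge\dots\ge p_N\ge 1$, then
\begin{equation}\label{main}
|\perm(F)|\le \left(\max_{1\le k\le N}\frac{k!}{k^{1/p_1+\dots+1/p_k}}\right)
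\prod_{j=1}^N|\vec f_j|_{p_j}\ .
\end{equation}
If the maximum is attained at $k$, there is equality for $F=J_k\oplus I_{N-k}$,
where $J_k$ is the $k\times k$ matrix of ones.
\end{thm}

The ordering of the exponents is no restriction, since the permanent is symmetric
in the columns. If one asks for the constant one, as in Hadamard's inequality
itself, the hypothesis $p_j\le2$ can be removed.

\begin{thm}\label{thm2}
Let $p_1,\dots,p_N\in[1,\infty]$. The inequality
$|\perm(F)|\le\prod_j|\vec f_j|_{p_j}$ holds for all $F$ if and only if
\begin{equation}\label{cond}
\sum_{j\in S}\frac1{p_j}\ge\frac{\log |S|!}{\log|S|}
\qquad\mbox{for every $S\subset\{1,\dots,N\}$ with $|S|\ge2$.}
\end{equation}
\end{thm}

For example, define $\gamma_1=\gamma_2=1/2$ and
$\gamma_1+\dots+\gamma_k=\log k!/\log k$ for $k\ge3$. The exponents $p_k=1/\gamma_k$
are $2,\ 2,\ 1.585,\ 1.512,\ 1.466,\dots$. They decrease to $1$, they do not depend
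on $N$, and for them all the matrices $J_k\oplus I_{N-k}$ are extremal at once.
In terms of the Shannon entropy $H$, this case says that every random permutation
$\sigma$ satisfies
\begin{equation}\label{entform}
H(\sigma)\le\sum_{k=1}^N\gamma_kH(\sigma(k))\ ,
\end{equation}
with equality when $\sigma$ is uniform on the permutations of $\{1,\dots,k\}$, for
any $k$.

We now compare this with earlier work. The inequality (\ref{cll}) was also found
by Cobos, K\"uhn and Peetre \cite{CKP}; see \cite{S} for more of its history and
\cite{R} for refinements at $p=2$. For equal exponents $1<p<2$, the sharp constant
was conjectured in \cite{CLL}, following a suggestion of Caputo, and independently
by Samorodnitsky \cite{S}, who obtained it up to a subexponential factor. Bristiel
and Caputo \cite{BC} proved the conjecture:

\begin{thm}[\cite{BC}]\label{thmBC}
For all $p\ge1$, $|\perm(F)|\le\max\{1,N!/N^{N/p}\}\prod_j|\vec f_j|_p$.
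\end{thm}

The critical case of Theorem \ref{thmBC}, which implies all the others, is the
average of (\ref{entform}) over the $N!$ orderings of the weights. Only $I_N$ and
$J_N$ compete in Theorem \ref{thmBC}, whereas Theorem \ref{thm1} needs blocks of
intermediate size. Unequal exponents were treated by Barthe, Cordero-Erausquin,
Ledoux and Maurey \cite[Proposition 21]{BCLM} and by Caputo and Salez
\cite[Theorem 4]{CS}. For permanents, their results say that $J_N$ is extremal
when $1/p_i+1/p_j\le1$ for all $i\ne j$. This region meets $[1,2]^N$ only at
$(2,\dots,2)$.

We use the duality between Brascamp--Lieb and entropy inequalities \cite{CC}. As in
\cite{B,S,BC}, we argue by induction on $N$. Passing from an optimizer to its minors
is the method of \cite{S}, and conditioning on one coordinate is that of \cite{BC}.
With unequal exponents, the difficulty is that the exponents used for a minor
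must depend on which column was deleted. In Section 2 we handle this by deleting
the column containing the largest entry. This suffices for (\ref{entform}), but not
for Theorem \ref{thm1}, which is proved in Section 3 by averaging over the deleted
column with weights that turn the main cross terms into a square. Section 4 contains
the proof of Theorem \ref{thm2}, an example showing that (\ref{main}) can fail
outside $[1,2]^N$, and a proof of a second conjecture from \cite{S}. Two elementary
estimates are left to an appendix. The proofs of Theorems \ref{thm1} and \ref{thm2}
use (\ref{cll}), but not Theorem \ref{thmBC}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Largest Entry of an Optimizer}

Throughout, $V=\{1,\dots,N\}$, $n=N-1$, and
$$\theta_j=\frac1{p_j}\ ,\qquad b_j=1-\theta_j\ ,\qquad
\psi_k=\log\frac k{k-1}\ ,\qquad\beta_k=\frac{\psi_k}{\log k}\ .$$
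We put $\theta(S)=\sum_{j\in S}\theta_j$ and $\Theta_k=\theta_1+\dots+\theta_k$,
and extend $\Theta$ to real $k\ge0$ by linear interpolation. Let $C(\theta)$ be the
best constant in $|\perm(F)|\le C\prod_j|\vec f_j|_{p_j}$, and define
$$a_\theta(S)=\log|S|!-\theta(S)\log|S|\ ,\qquad
A(\theta)=\max_{S\ne\emptyset}a_\theta(S)\ .$$
The block matrices show that $\log C(\theta)\ge A(\theta)$. Theorem \ref{thm1}
asserts equality on $[1/2,1]^N$. Note that if $|S|=k$ and $l\notin S$, then
\begin{equation}\label{incr}
a_\theta(S\cup\{l\})-a_\theta(S)=b_l\log(k+1)-\theta(S)\psi_{k+1}\ .
\end{equation}
For a random permutation $\sigma$ of $V$, let $x_j(i)$ be the probability that
$\sigma(j)=i$, and let $h_j=H(\sigma(j))$. The matrix $(x_j(i))$ is doubly stochastic.

\begin{lm}\label{dual}
For $\theta\in[0,1]^N$,
\begin{equation}\label{duality}
\log C(\theta)=\max_\sigma\Big(H(\sigma)-\sum_j\theta_jh_j\Big)\ .
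\end{equation}
In particular $\log C$ is convex. If $\theta$ is nondecreasing and
$\Theta_k\ge\Theta'_k$ for all $k$, then $C(\theta)\le C(\theta')$.
\end{lm}

\pf By continuity we may assume $0<\theta_j<1$. Given $\sigma$, the vectors
$f_j=x_j^{\theta_j}$ have unit norm, and Jensen's inequality gives
$\log\perm(F)\ge H(\sigma)-\sum\theta_jh_j$.

Conversely, let $F$ be an {\em optimizer}, that is, a nonnegative matrix with
$|\vec f_j|_{p_j}=1$ and $\perm(F)=C(\theta)$. Give $\sigma$ the probability
$\prod_jf_j(\sigma(j))/C(\theta)$. Let $F^{ij}$ be the minor without row $i$ and
column $j$. There is equality in H\"older's inequality for the expansion along
column $j$, so
\begin{equation}\label{euler}
x_j(i)=f_j(i)\perm(F^{ij})/C(\theta)=f_j(i)^{p_j}\ .
\end{equation}
Hence $H(\sigma)=\log C(\theta)+\sum\theta_jh_j$, which proves (\ref{duality}).

If $\theta$ is nondecreasing, the maximum in (\ref{duality}) is attained with
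$h_1\ge\dots\ge h_N$. Summation by parts then gives the last statement. \qed

\medskip
From now on $\sigma$ and $x_j$ are those of an optimizer, and we put
$$s=\max_{i,j}x_j(i)\ge\frac1N\ ,\qquad M=\frac1s\ .$$

\begin{lm}\label{largest}
Let $0<\theta_1\le\dots\le\theta_N\le1$ and $C(\theta)>C(\theta_1,\dots,\theta_n)$.
Then $\theta_N<1$, and there are $y_1,\dots,y_n\in[0,s]$ with sum $1-s$ such that,
whenever $0<\theta'_k\le\theta_k$ for $k=1,\dots,n$,
\begin{equation}\label{general}
C(\theta)\,s^{1-\Theta_N+\Theta'_n}\le C(\theta')\prod_{k=1}^n(1-y_k)^{\theta'_k}\ .
\end{equation}
In particular $s<1$,
\begin{equation}\label{basic}
s^{b_N}<\prod_{k=1}^n(1-y_k)^{\theta_k}\ ,
\end{equation}
and
\begin{equation}\label{greedy}
\Theta_{M-1}<\Theta_nM\big(1-M^{-b_N/\Theta_n}\big)\ .
\end{equation}
If moreover $\theta_1\ge1/2$, then
\begin{equation}\label{crude}
2b_N>B(s)\ ,\qquad\mbox{where}\quad B(s)=\frac{1-s}{\log(1/s)}\ .
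\end{equation}
\end{lm}

\pf If $\theta_N=1$, expansion along the last column contradicts the hypothesis.
So $\theta_N<1$. Let $s=x_l(i)$, and let $y_1,\dots,y_n$ be the numbers $x_j(i)$,
$j\ne l$, in their natural order. By (\ref{euler}),
$\perm(F^{il})=C(\theta)s^{1-\theta_l}$. The $k$th column of $F^{il}$ comes from a
column $j\ge k$ of $F$, so $\theta_j\ge\theta'_k$. Its $\ell_{1/\theta'_k}$ norm is
therefore
$$\Big(\sum_{i'\ne i}x_j(i')^{\theta_j/\theta'_k}\Big)^{\theta'_k}
\le s^{\theta_j-\theta'_k}(1-y_k)^{\theta'_k}\ .$$
This proves (\ref{general}), and the choice $\theta'_k=\theta_k$ gives (\ref{basic}).
Since $\theta$ is nondecreasing and $y_k\le s$, we have
$\sum\theta_ky_k\ge s\Theta_{M-1}$. Thus (\ref{greedy}) follows from (\ref{basic})
and the arithmetic--geometric mean inequality. For (\ref{crude}), use
$1-y\le e^{-y}$. \qed

\medskip
Note that $B$ is increasing. Next we introduce the exponents for which many
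blocks are extremal at once. Let $A_m=\log(m!/m^{m/2})$, so that
$0=A_1=A_2<A_3<\cdots$. For $m\ge2$, define the infinite sequence $\theta^{(m)}$ by
$$\Theta^{(m)}_k=\frac k2\quad(k\le m)\ ,\qquad
\Theta^{(m)}_k=\frac{\log k!-A_m}{\log k}\quad(k\ge m)\ .$$
Thus $\theta^{(2)}=\gamma$. By (\ref{incr}), $b^{(m)}_k=\beta_k\Theta^{(m)}_{k-1}$
for $k>m$. The first values of $b_k^{(m)}$, rounded, are
\begin{center}
\begin{tabular}{c|cccccc}
$k$&3&4&5&6&7&8\\ \hline
$m=2$&.36907&.33845&.31785&.30269&.29088&.28133\\
$m=3$&.5&.31128&.30346&.29359&.28452&.27658\\
$m=4$&.5&.5&.27729&.27705&.27296&.26795
\end{tabular}
\end{center}

\begin{lm}\label{tails}
The sequences $\theta^{(2)}$, $\theta^{(3)}$ and $\theta^{(4)}$ are nondecreasing.
For $\theta=\theta^{(m)}$, the inequality (\ref{greedy}) has no solution
$M\in[1,N]$ in any of the following cases: $N=m+1$; $m=2$ and $N\ge3$; $m=3$ and
$N\ge7$.
\end{lm}

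\pf We drop the superscript. For $N>m$, the right side of (\ref{greedy}) is
$$\Phi_N(M)=\Theta_{N-1}M(1-M^{-\beta_N})\ .$$
It is convex in $M$, with $\Phi_N(1)=0$ and $\Phi_N(N)=\Theta_{N-1}$. So it
suffices to check $\Phi_N(M)\le\Theta_{M-1}$ at the integers $m<M<N$. This settles
$N=m+1$.

Call $N$ {\em good} if $\Phi_{N+1}(N)\le\Phi_N(N)$. Since $\beta_{N+1}<\beta_N$,
the ratio $\Phi_{N+1}/\Phi_N$ increases with $M$. Hence for good $N$ we have
$\Phi_{N+1}\le\Phi_N$ on $[1,N]$, and letting $M\to1$ gives $b_{N+1}\le b_N$.

We claim that $N$ is good if
\begin{equation}\label{lambda}
\Theta_{N-1}\ge\lambda_N:=\frac{N\log N}{2+\log N}\ .
\end{equation}
Put $z=\beta_{N+1}\log N$. Since $\Theta_N=1+(1-\beta_N)\Theta_{N-1}$, we must show
\begin{equation}\label{good}
\frac N{\Theta_{N-1}}+N-N\beta_N\le\frac1{1-e^{-z}}\ .
\end{equation}
We have $1/z=1/\psi_{N+1}+1/\log N$ and $0<\psi_{N+1}-z\le1/(N^2\log N)$. The
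derivative of $1/(1-e^{-z})-1/z$ is at most $1/12$. Comparing the values of this
function at $z$ and $\psi_{N+1}$, we see that the right side of (\ref{good}) is at
least $N+1+(1-\frac1{12N^2})/\log N$. By (\ref{lambda}) and
$N\psi_N\ge1+\frac1{2N}$, the left side is at most $N+1+(1-\frac1{2N})/\log N$.
This proves the claim.

For $N\ge5$, condition (\ref{lambda}) passes from $N$ to $N+1$. Indeed,
$\lambda_{N+1}\le1+(1-\beta_N)\lambda_N$ is equivalent to
$$N\psi_N+\frac{2(N+1)\psi_{N+1}}{2+\log(N+1)}\le2\ ,$$
and $N\psi_N<1.12$ for $N\ge5$. Now
$$\Theta^{(2)}_4>2.29>\lambda_5\ ,\qquad\Theta^{(3)}_5>2.88>\lambda_6\ ,\qquad
\Theta^{(4)}_7>4.17>\lambda_8\ .$$
So for $m=2,3,4$, every $N\ge5,6,8$ respectively is good. Together with the table,
this proves the monotonicity.

For $m=2$, the values $N=3,4$ are also good, since $\Phi_4(3)<.998<\Theta_2$ and
$\Phi_5(4)<1.61<\Theta_3$. For $m=3$, we have $\Phi_7(4)<1.495<\Theta_3$ and
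$\Phi_7(5)<2.16<\Theta_4$, while $\Phi_7(6)\le\Theta_5$ because $6$ is good. The
last two cases of the lemma now follow by induction on $N$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm1}}

For $N\le2$ the theorem follows from the Schwarz inequality. In this section
$N\ge3$, and we assume the theorem for $n\times n$ matrices. A {\em counterexample}
is a nondecreasing $\theta\in[1/2,1]^N$ with $\log C(\theta)>A(\theta)$. Lemma
\ref{largest} applies to any counterexample.

Put $c_j=\theta_j-1/2$, $T=\{j:c_j>0\}$ and $V_l=V\setminus\{l\}$. When we delete a
column $l\in T$, we shall lower the other exponents to
$$\theta^l_j=\theta_j-\epsilon_{lj}\ ,\qquad 0\le\epsilon_{lj}\le c_j\ ,\qquad j\in V_l\ .$$
For $0\le\phi<1$, call $(\epsilon_{lj})$ a {\em $\phi$--reduction} if for all
$l,j\in T$,
\begin{equation}\label{adm}
A(\theta^l)-a_{\theta^l}(V_l)\le A(\theta)-a_\theta(V)\ ,
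\end{equation}
\begin{equation}\label{sums}
\sum_{i\in T\setminus\{j\}}c_i\epsilon_{ij}\le\phi\,c_jb_j\ ,\qquad
\sum_{i\ne l}\epsilon_{li}\le\phi\,b_l+3(b_l-b_N)\ .
\end{equation}
Define
$$K(\xi)=\frac{(1+\xi)\log(1+\xi)-\xi}{\xi^2}=\int_0^1\frac{1-t}{1+t\xi}\,{\rm d}t\ ,
\qquad\rho_N(\xi)=\frac{1+K(-\xi/n)}{1+nK(\xi)}\ .$$
Since $K$ decreases, $\rho_N$ increases on $[-1,n]$.

Inequality (\ref{crude}) says that $s$ is small when $b_N$ is. The next lemma is an
estimate in the opposite direction.

\begin{lm}\label{average}
If a counterexample with $b_N\le1/3$ has a $\phi$--reduction, then
\begin{equation}\label{opposite}
2(1-\phi)b_N<\rho_N(Ns-1)\ .
\end{equation}
\end{lm}

\pf Write $Nx_j=1+\xi_j$, and let $\langle\cdot\rangle$ denote the average over the
rows $i$. Then $\langle\xi_j\rangle=0$ and $\sum_j\xi_j=0$. Put
$$D_j=\log N-h_j=\langle\xi_j^2K(\xi_j)\rangle\ ,\qquad
Q_j=\frac1n\langle\xi_j^2\rangle\ ,\qquad
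E_j=\frac1n\langle\xi_j^2K(-\xi_j/n)\rangle\ .$$
Let $I_{jl}$ be the mutual information of $\sigma(j)$ and $\sigma(l)$, $j\ne l$.
Given $\sigma(j)=i$, the law of $\sigma(l)$ vanishes at $i$, so its relative entropy
with respect to $x_l$ is at least $-\log(1-x_l(i))$. Thus
$$I_{jl}-\psi_N\ge-\langle(1+\xi_j)\log(1-\xi_l/n)\rangle\ .$$
We use this in two ways, once with $-\log(1-u)\ge u$, and once summed over $j$:
\begin{equation}\label{info}
I_{jl}-\psi_N\ge\frac1n\langle\xi_j\xi_l\rangle\ ,\qquad
\sum_{j\ne l}(I_{jl}-\psi_N)\ge-E_l\ .
\end{equation}

Fix $l\in T$. The inductive hypothesis and Lemma \ref{dual}, applied conditionally
on $\sigma(l)$, give
$$H(\sigma)\le h_l+A(\theta^l)+\sum_{j\ne l}\theta^l_j(h_j-I_{jl})\ .$$
Condition (\ref{adm}) can be written as
$$A(\theta^l)\le A(\theta)-\Big(b_l-\sum_{j\ne l}\epsilon_{lj}\Big)\log N
+\theta^l(V_l)\psi_N\ .$$
Since $H(\sigma)-\sum\theta_jh_j>A(\theta)$, we obtain
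$$b_lD_l+\sum_{j\ne l}\theta^l_j(I_{jl}-\psi_N)<\sum_{j\ne l}\epsilon_{lj}D_j\ .$$
Split $\theta^l_j=\frac12+(c_j-\epsilon_{lj})$ and apply (\ref{info}) to get
\begin{equation}\label{onecol}
b_lD_l-\frac12E_l+\frac1n\sum_{j\ne l}(c_j-\epsilon_{lj})\langle\xi_j\xi_l\rangle
<\sum_{j\ne l}\epsilon_{lj}D_j\ .
\end{equation}

Now multiply (\ref{onecol}) by $c_l$ and sum over $l\in T$. Because
$(\sum c_j\xi_j)^2\ge0$,
$$\frac1n\sum_l\sum_{j\ne l}c_lc_j\langle\xi_j\xi_l\rangle\ge-\sum_lc_l^2Q_l\ .$$
By (\ref{sums}), the right sides add up to at most $\phi\sum c_lb_lD_l$, and
$$\frac1n\sum_l\sum_{j\ne l}c_l\epsilon_{lj}\langle\xi_j\xi_l\rangle
\le\sum_l\sum_{j\ne l}c_l\epsilon_{lj}\frac{Q_j+Q_l}2
\le\sum_lc_l\Big(\phi b_l+\frac32(b_l-b_N)\Big)Q_l\ .$$
Since $c_l=\frac12-b_l$, it follows that for at least one $l\in T$,
$$(1-\phi)b_l(D_l+Q_l)<\frac12(E_l+Q_l)+\frac32(b_l-b_N)Q_l
\le\frac{b_l}{2b_N}(E_l+Q_l)\ .$$
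The last step uses $b_N\le1/3$. Finally, $\xi_l\le Ns-1$ implies
$E_l+Q_l\le\rho_N(Ns-1)(D_l+Q_l)$. \qed

\begin{lm}\label{canonical}
Let $N\ge7$. There is no counterexample such that $\theta_4=1/2$, $b_N\le.278$, and
at most one $b_j$ lies in the interval $(.278,1/2)$.
\end{lm}

\pf Suppose there is one. By (\ref{crude}), $s<.27$ and $b_N>n/(2N\log N)$. Put
\begin{equation}\label{phiomega}
\phi=1-\frac7{4\log N}\ ,\qquad
\omega=\min\Big\{16b\big({\textstyle\frac12}-b\big):\frac n{2N\log N}\le b\le.278\Big\}\ .
\end{equation}
By Lemma \ref{app2} and (\ref{crude}), $\rho_N(Ns-1)<2(1-\phi)b_N$. So Lemma
\ref{average} gives a contradiction once we construct a $\phi$--reduction.

Call $j$ {\em regular} if $b_j\le.278$. For such $j$, $c_jb_j\ge\omega/16$. Define
$$\tilde b_l=b_l+(3.57b_l-1.22)_+\ ,\qquad Z=\sum_{l\in T}c_l\tilde b_l\ ,\qquad
\kappa=\min\Big\{\frac1{\omega\log n}\,,\frac\phi Z\Big\}\ ,$$
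$$\epsilon_{lj}=\kappa\,\tilde b_l\,c_jb_j\ .$$
Maximizing two quadratics shows that $c_l\tilde b_l\le1/16$. Both inequalities in
(\ref{sums}) follow from $\kappa Z\le\phi$ and $b_l\le\tilde b_l\le b_l+3(b_l-b_N)$.
By Lemma \ref{app1}, $\kappa\le1$, and so $\kappa\tilde b_lb_j<1$. Thus
$\theta^l_j=\frac12+c_j(1-\kappa\tilde b_lb_j)$ is at least $1/2$ and is
nondecreasing in $j$.

It remains to prove (\ref{adm}). Let $S_k$ consist of the first $k$ elements of
$V_l$. Then $A(\theta^l)=a_{\theta^l}(S_k)$ for some $k$. We may assume that $S_k$
contains all elements of $V_l$ that are not regular. Indeed, $A_k$ is nondecreasing,
so we may include all $m\ge4$ indices with exponent $1/2$. By (\ref{incr}), adding
to these the one remaining non regular index, if there is one, increases
$a_{\theta^l}$ by at least $.278\log(m+1)-\frac m2\psi_{m+1}>0$. For $k=n$,
(\ref{adm}) is trivial, so let $4\le k<n$.

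Put $\Gamma_j=\theta(S_j)\psi_{j+1}$. By (\ref{incr}) and
$a_\theta(S_k\cup\{l\})\le A(\theta)$,
\begin{equation}\label{excess}
a_\theta(S_k)-a_\theta(V_l)\le A(\theta)-a_\theta(V)
+\sum_{j=k+1}^n\big(b_l\psi_{j+1}-\Gamma_j+\Gamma_{j-1}\big)\ .
\end{equation}
For $j\ge5$, the Taylor series of the logarithm gives
$$\psi_{j+1}\le\frac{j-.43}{j^2}\ ,\qquad\psi_j-\psi_{j+1}\ge\frac1{j^2}\ ,\qquad
j\psi_{j+1}-(j-1)\psi_j\ge\frac1{2j^2}-\frac1{6j^3}\ge\frac{.46}{j^2}\ .$$
For $j>k$, the $j$th element of $V_l$ is regular, so its exponent $t$ is at least
$.722$. Also $\theta(S_{j-1})\le(j-1)t-(4t-2)$. Hence
$$\Gamma_j-\Gamma_{j-1}\ge t\big(j\psi_{j+1}-(j-1)\psi_j\big)
+(4t-2)(\psi_j-\psi_{j+1})\ge\frac{1.22}{j^2}\ .$$
Since $b_l(j-.43)-1.22\le\tilde b_l(j-4)$, the sum in (\ref{excess}) is at most
$\tilde b_l\Sigma_k$, where
\begin{equation}\label{sigma}
\Sigma_k=\sum_{j=k+1}^n\frac{j-4}{j^2}\le\frac{n-k}{16}\ .
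\end{equation}

Replacing $\theta$ by $\theta^l$ lowers the left side of (\ref{excess}) by at least
$\kappa\tilde b_lU\log n$, where
$$U=\sum_{j\in V_l\setminus S_k}c_jb_j\ge\frac{\omega(n-k)}{16}\ .$$
So (\ref{adm}) holds if $\kappa U\log n\ge\Sigma_k$. When $\kappa=1/(\omega\log n)$,
this follows from (\ref{sigma}). When $\kappa=\phi/Z$, note that $S_k\cup\{l\}$
contains at most $k-3$ elements of $T$. Thus $Z\le U+(k-3)/16$, so
$Z/U\le1+(k-3)/(\omega(n-k))$, and the required inequality is Lemma \ref{app1}. \qed

\begin{lm}\label{vertices}
Let $2\le m\le N$, and suppose that $m\le4$ or $N\le6$. Then
$\log C(\theta^{(m)}_1,\dots,\theta^{(m)}_N)=A_m$.
\end{lm}

\pf These vectors are nondecreasing and have $A(\theta)=A_m$, so we must show that
they are not counterexamples. The case $m=N$ is (\ref{cll}). After Lemmas
\ref{largest}, \ref{tails} and \ref{canonical}, only $(m,N)=(3,5)$, $(3,6)$ and
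$(4,6)$ remain.

For these take $\epsilon_{lj}=\theta_j-\theta_{j-1}$ if $j>l$, and
$\epsilon_{lj}=0$ otherwise. Then $\theta^l=(\theta_1,\dots,\theta_n)$, so both sides
of (\ref{adm}) vanish. Also $\sum_j\epsilon_{lj}=b_l-b_N$. Thus (\ref{sums}) holds if
$(j-m-1)(b_{j-1}-b_j)\le\phi b_j$ for $m<j\le N$. By the table we may take
$\phi=.026$, $.068$ and $.001$ respectively, and then $2(1-\phi)b_N$ exceeds $.59$,
$.54$ and $.55$. On the other hand, (\ref{crude}) gives $s<.34$, and
$\rho_5(.7)<.58$, $\rho_6(1.04)<.53$. This contradicts (\ref{opposite}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:} Suppose the theorem fails. The convex
function $\log C(\theta)-A$ on the polytope
$$\{(\theta,A):\theta\in[1/2,1]^N,\ A(\theta)\le A\le A_N\}$$
then has a positive maximum, attained at a vertex. There $A=A(\theta)$, and after
relabeling, $\theta$ is a counterexample. By (\ref{cll}) and Lemma \ref{largest},
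$1/2<\theta_N<1$.

First suppose that $N\le6$ or $A\le A_4$. Write $A=\lambda A_m+(1-\lambda)A_{m+1}$,
where $0\le\lambda\le1$ and Lemma \ref{vertices} applies to $m$ and $m+1$. We have
$\Theta_k\ge k/2$ for $k\le m$, and $\Theta_k\ge(\log k!-A)/\log k$ for $k>m$. That is,
$$\Theta_k\ge\lambda\Theta^{(m)}_k+(1-\lambda)\Theta^{(m+1)}_k\qquad\mbox{for all }k\le N\ .$$
Lemmas \ref{dual} and \ref{vertices} give $\log C(\theta)\le A$, a contradiction.

Now suppose that $N\ge7$ and $A>A_4$. Write $a_j=a_\theta(\{1,\dots,j\})$, and let
$k$ be the least index with $a_k=A$. Since $a_j\le A_j$, we have $k\ge5$. If $k=N$,
then $V$ is the only set with $a_\theta(S)=A$, and $\theta_N$ and $A$ can be moved
together in both directions. This is impossible at a vertex, so $k<N$.

Let $t=\theta_{k+1}$. From $a_{k+1}\le a_k$, (\ref{incr}) and Lemma \ref{tails},
$$1-t\le\beta_{k+1}\Theta_k<\beta_{k+1}\Theta^{(4)}_k=b^{(4)}_{k+1}<.278\ .$$
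Every set with $a_\theta(S)=A$ contains all $j$ with $\theta_j<t$. If two exponents
lay in $(1/2,t)$, they could be moved in both directions with their sum fixed. So
at most one does.

Finally, we claim that $\theta_5<t$. Otherwise $\Theta_j$ is affine for
$4\le j\le k+1$, and by Lemma \ref{tails},
$$\frac{a_j-a_4}{\log j}=\Theta^{(4)}_j-\Theta_j+\frac{A_4-a_4}{\log j}$$
is convex in this range. It vanishes at $4$ and is positive at $k$, so it is larger
still at $k+1$. This gives $a_{k+1}>a_k$, which is false.

It follows that $\theta_4=1/2$, and $\theta$ is excluded by Lemma \ref{canonical}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for Other Exponents}

Some restriction on the exponents is needed in Theorem \ref{thm1}. For
$(p_1,p_2,p_3)=(\infty,4/3,4/3)$, the constant in (\ref{main}) would be $2^{1/4}$.
But the matrix with columns $(1,1,1)$, $(1,1,0)$ and $(1,1,8)$ has permanent $18$,
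and the product of its column norms is $36^{3/4}$. The ratio is $(9/4)^{1/4}$.
Theorem \ref{thm2} says that no such example exists when $A(\theta)=0$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:} Condition (\ref{cond}) means
$A(\theta)=0$, so it is necessary. We prove sufficiency by induction on $N$, the
case $N=2$ being H\"older's inequality.

\smallskip
{\em Step 1: Reduction to finitely many exponents.} For $m\ge3$, let $t_m$ be the
mean of $\gamma_3,\dots,\gamma_m$. This sequence is nondecreasing, with
$t_3=\log2/\log3=.6309\ldots$ and $t_4=.6462\ldots$. For $3\le m\le N$, put
$$\vartheta^m=(1-t_m,t_m,\dots,t_m,\gamma_{m+1},\dots,\gamma_N)\ .$$
This vector is nondecreasing and satisfies (\ref{cond}). Its partial sums are
$1+(k-2)t_m$ for $k\le m$, and $\log k!/\log k$ for $k\ge m$.

Let $\theta$ be nondecreasing and satisfy (\ref{cond}), and put $\tau=1-\theta_1$.
Then $\theta_j\ge\tau$ for $j\ge2$, so $\Theta_k\ge1+(k-2)\tau$. If $\tau\le t_3$, the
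partial sums of $\theta$ dominate those of $\vartheta^3$. If
$t_m\le\tau\le t_{m+1}$ with $m<N$, they dominate those of a convex combination of
$\vartheta^m$ and $\vartheta^{m+1}$. If $\tau\ge t_N$, the same holds with
$\vartheta^N$ and $(0,1,\dots,1)$, and clearly $C(0,1,\dots,1)=1$. By Lemma
\ref{dual}, it suffices to show that $C(\vartheta^m)=1$.

\smallskip
{\em Step 2: $N=3$.} Let $p=1/t_3$, so that $2^p=3$. For $u>0$, $\log\sinh pu$ is
concave in $p$. Interpolating between $1$ and $2$ gives
$\sinh pu\ge(2\cosh u)^{p-1}\sinh u$. Hence $(2\cosh u)^p-2\cosh pu$ is largest at
$u=0$, which means that $(v+w)^p\le v^p+w^p+(vw)^{p/2}$ for $v,w\ge0$. For
nonnegative $F$, put $X=f_2^p$ and $Y=f_3^p$. Since there are three indices,
$$\sum_{j<k}\big(f_2(j)f_3(k)+f_2(k)f_3(j)\big)^p
\le\sum_{j\ne k}X_jY_k+\sum_{j<k}\sqrt{X_jY_jX_kY_k}\le\sum_{j,k}X_jY_k\ .$$
Now expand $\perm(F)$ along the first column and use H\"older's inequality.

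\smallskip
{\em Step 3: The largest entry.} Let $N\ge4$ and suppose $C(\vartheta^m)>1$. By the
inductive hypothesis, Lemma \ref{largest} applies. Put
$$\nu=N-2\ ,\quad t=t_N\ ,\quad t'=t_{N-1}\ ,\quad\delta=t-t'\ ,\quad
b=1-\gamma_N=1-t'-\nu\delta\ .$$
Note that $0\le\nu\delta<.37$. Also $b\ge n\beta_N/2\ge3/(8\log N)>\delta$. Let $y$
be the mean of $y_2,\dots,y_n$, and put $r=My$, $q=M-r$ and $L=-\log(1-y)$. Then
$$0\le r\le1\ ,\qquad1+\nu r\le M\le2+\nu r\ ,\qquad1-y_1=(1+\nu r)/M\ .$$
Define
\begin{align*}
W(\tau,\alpha)&=(1-\tau-\alpha)\log M-(1-\tau)\log(1+\nu r)+\tau\nu L\ ,\\
W_*&=W(t',b)-\delta\log\frac{\nu+1}{1+\nu r}=W(t,1-t)+\delta\log\frac{q^\nu}{\nu+1}\ .
\end{align*}
We use $\prod_{k\ge2}(1-y_k)\le(1-y)^\nu$. If $m<N$, then (\ref{basic}) gives
$W(t_m,b)<0$. If $m=N$, it gives $W(t,1-t)<0$. In the latter case we also apply
(\ref{general}) with $\theta'=(1-t,t',\dots,t')$. By H\"older's inequality,
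$C(\theta')\le n^\delta C(1-t',t',\dots,t')=n^\delta$, and we obtain $W_*<0$.

\smallskip
{\em Step 4: If $q^\nu\le\nu+1$, then $W(t,1-t)\ge0$ and $W(t',b)\ge0$.} Here
$q\le\sqrt3$, so $\nu L=\nu\log(1+r/q)\ge\log(1+\nu r)/\sqrt3$. The first inequality
follows from $t/\sqrt3\ge1-t$. The second follows from $t'/\sqrt3\ge b$ and
$M\ge1+\nu r$.

\smallskip
{\em Step 5: If $q^\nu\ge\nu+1$, then $W_*\ge0$.} For fixed $y$, $W_*$ is a concave
function of $\log M$. If we decrease $M$ until $q^\nu=\nu+1$, then
$W_*=W(t,1-t)\ge0$ as in Step 4. If we increase $M$, we reach either $r=1$ with
$M\le N$, or $M=2+\nu r$ with $r\le1$. It suffices to treat these two curves.

On the curve $r=1$, the derivative of $W_*$ with respect to $\log M$ is
$\nu(\delta-t'/(M-1))<0$, and $W_*=0$ at $M=N$. On the curve $M=2+\nu r$, $W_*$ equals
$$w(r)=t\nu\log(2+\nu r)-t'\nu\log(2+(\nu-1)r)-(1-t)\log(1+\nu r)-\delta\log(\nu+1)\ .$$
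We have $w(0)\ge0$ and $w(1)=0$, and $w'$ has the sign of the quadratic
$$P(r)=\big(2\gamma_N+\nu(\nu-1)\delta r\big)(1+\nu r)-(1-t)(2+\nu r)(2+(\nu-1)r)\ .$$
Its leading coefficient $\nu(\nu-1)(\delta-b)$ is negative. So $w$ can have an
interior local minimum only at the smaller root of $P$. For $N\ge6$ there is none,
since $P(0)\ge2\gamma_6-4(1-t_6)>0$. For $N=4$ and $N=5$, the root is
$.224\ldots$ and $.0038\ldots$ respectively, and the values of $w$ there are
$.00073\ldots$ and $.0082\ldots$. Hence $w\ge0$ on $[0,1]$.

\smallskip
{\em Step 6: Conclusion.} Steps 3--5 exclude $m=N$. They also show that
$W(t',b)\ge0$ in all cases. Let $m<N$. Since $W(t_m,b)<0$ and $W$ is affine in $\tau$,
we must have $N\ge5$ and $W(t_3,b)<0$. As $b<.318$ and $\nu L\ge1-s-y_1$, this gives
\begin{equation}\label{last}
G(y_1)+t_3(1-s)<.318\log(1/s)\ ,\qquad G(u)=-(1-t_3)\log(1-u)-t_3u\ .
\end{equation}
The partial sums of $\vartheta^m$ are at least those of $\gamma$ for $k\ge2$, with
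equality for $k\ge n$. So (\ref{greedy}) and Lemma \ref{tails} force $s>1/3$.

The function $G$ decreases on $[0,.4]$, and $G>-.064$ on $[0,1)$. If $s\ge.6$, then
$G(y_1)\ge G(1-s)$, and the left side of (\ref{last}) is at least
$(1-t_3)\log(1/s)$, a contradiction. If $1/3\le s\le.6$, then (\ref{last}) fails
because the concave function $t_3(1-s)-.064+.318\log s$ is positive at both ends of
this interval. \qed

\medskip
Unequal exponents also arise when the columns have restricted supports. Put
$\tau(r)=\log r!/(r\log r)$ for $r\ge2$, and $\tau(1)=1$. Samorodnitsky
\cite[Section 1.2]{S} conjectured the following common generalization of Theorem
\ref{thmBC} and Bregman's theorem \cite{B}. We have not seen it proved, but it
follows quickly from the method of \cite{BC}.

\begin{thm}\label{support}
If $\vec f_j$ has at most $r_j$ nonzero entries, where $1\le r_j\le N$, then
$$|\perm(F)|\le\prod_{j=1}^N|\vec f_j|_{1/\tau(r_j)}\ .$$
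\end{thm}

\pf If a random variable $Y$ takes its values in a set $R$ with $r\ge2$ elements, then
\begin{equation}\label{onepart}
\sum_{i\in R}{\rm Prob}(Y\ne i)\,H(Y\mid Y\ne i)\le\frac{(r-1)\log(r-1)}{\log r}H(Y)\ .
\end{equation}
This is trivial for $r=2$. For $r\ge3$ it is \cite[Theorem 1.1]{BC} with blocks of
size $r-1$.

Let $\sigma$ be any random permutation with $\sigma(j)\in R_j$, where $|R_j|=r_j$. We
show by induction on $N$ that $H(\sigma)\le\sum\tau(r_j)h_j$. Condition on
$\sigma^{-1}(i)$, and apply the inductive hypothesis with the sets
$R_j\setminus\{i\}$. Column $j$ contributes at most $\tau(r_j)h_j$ if $i\notin R_j$,
and at most $\tau(r_j-1)(1-x_j(i))H(\sigma(j)\mid\sigma(j)\ne i)$ if $i\in R_j$.
Columns with $r_j=1$ contribute nothing. Sum over $i$, and use (\ref{onepart}) and
$\sum_iH(\sigma^{-1}(i))=\sum_jh_j$. This gives
$$NH(\sigma)\le\sum_{j:\,r_j\ge2}\Big(1+(N-r_j)\tau(r_j)+\frac{\log(r_j-1)!}{\log r_j}\Big)h_j
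=N\sum_j\tau(r_j)h_j\ .$$
Now let $F\ge0$ have positive permanent, and give $\sigma$ the probability
$\prod_jf_j(\sigma(j))/\perm(F)$. Then
$$\log\perm(F)\le\sum_j\Big(\tau(r_j)h_j+\sum_ix_j(i)\log f_j(i)\Big)
\le\sum_j\log|\vec f_j|_{1/\tau(r_j)}$$
by Jensen's inequality. \qed

\medskip
Two questions remain open. We have not determined $C(\theta)$ in general when some
$p_j>2$ and (\ref{cond}) fails; by the example above, block matrices do not always
suffice there. Nor have we classified all cases of equality in (\ref{main}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

We prove the two estimates used in Lemma \ref{canonical}. Throughout, $N\ge7$, and
$\phi$, $\omega$ and $\Sigma_k$ are given by (\ref{phiomega}) and (\ref{sigma}).

\begin{lm}\label{app1}
We have $\omega\log n\ge1$, and for $4\le k<n$,
\begin{equation}\label{need}
\Sigma_k\Big(1+\frac{k-3}{\omega(n-k)}\Big)\le\phi\log n\ .
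\end{equation}
\end{lm}

\pf The minimum defining $\omega$ is attained at an end point. With
$v=(N/n)\log N$, this gives
$$\frac1\omega\le\max\Big\{1.013\,,\ \frac14\Big(v+1+\frac1{v-1}\Big)\Big\}\ .$$
Hence $\omega>.98$ for $N=7$, $\omega>.86$ for $N\le20$, and
$1/\omega\le(2+\log n)/4$ for $N\ge21$. In all cases $\omega\log n\ge1$.

The left side of (\ref{need}) is at most $\frac{N-4}\omega\max_{j\le n}(j-4)/j^2$.
For $N=7$ this is less than $.171$, while $\phi\log6>.18$. For $8\le N\le20$ it is at
most $(N-4)/13.76$. Direct evaluation shows that this is less than $\phi\log n$; the
closest cases are $.291<.308$ at $N=8$, and $1.163<1.224$ at $N=20$.

Let $N\ge21$. We have $\Sigma_k\le\log(n/k)-4/(k+1)+4/N$ and
$\log(n/k)\le(n-k)/\sqrt{kn}$. So the left side of (\ref{need}) is at most
$\log n-\Delta$, where
$$\Delta=\log k+\frac4{k+1}-\frac4N-\frac{k-3}{\sqrt k}\cdot\frac{2+\log n}{4\sqrt n}\ .$$
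It suffices to show that $\Delta\ge7/4$. The last factor decreases with $n$, and is
less than $.28$ at $n=20$. If $k\ge21$, replace $n$ by $k$ in this factor to get
$\Delta\ge\frac34\log k-\frac12>7/4$. For $4\le k\le20$, the quantity
$\log k+4/(k+1)-.28(k-3)/\sqrt k$ is smallest at $k=6$, where it exceeds $2$. So
$\Delta>2-4/21>7/4$. \qed

\begin{lm}\label{app2}
For $1/N\le s\le.27$, we have $\rho_N(Ns-1)\le(1-\phi)B(s)$.
\end{lm}

\pf Let $\xi=Ns-1$. Since $\xi/n\le s$, the numerator of $\rho_N(\xi)$ is at most
$1+K(-.27)<14/9$. So it suffices to prove that
$$\Omega:=B(s)\big(1+nK(\xi)\big)-\frac89\log N\ge0\ .$$
Put $z=\log(1/s)>1.3$, $w=1-1/(Ns)\in[0,1)$, $B=B(s)=(1-e^{-z})/z$ and
$h=B/s=(e^z-1)/z$. Then
$$\log N=z+\sum_{k\ge1}\frac{w^k}k\ ,\qquad NsK(\xi)=\sum_{k\ge0}\frac{w^k}{k+2}\ ,\qquad
K(\xi)=\frac12-\sum_{k\ge1}\frac{w^k}{(k+1)(k+2)}\ .$$
Therefore
$$\Omega=\frac{\sinh z}z-\frac89z+\sum_{k\ge1}d_kw^k\ ,\qquad
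d_k=\frac h{k+2}+\frac B{(k+1)(k+2)}-\frac8{9k}\ .$$
Since $h>2$, we have $d_k>0$ for $k\ge2$. Each $d_k$ increases with $z$, because $h$
and $h+B$ do. The function $z^{-2}\sinh z$ decreases up to the root
$z=1.915\ldots$ of $2\tanh z=z$, where it has its minimum $.905\ldots>8/9$.

If $z\ge1.6$, then $d_1>0$, and so $\Omega>0$. If $1.3\le z\le1.6$, then
$z^{-2}\sinh z>.92$, $d_1>-.12$ and $d_2>.11$. Hence $\Omega>.04-.12w+.11w^2>0$. \qed

\begin{thebibliography}{99}

\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey,
{\em Correlation and Brascamp--Lieb inequalities for Markov semigroups},
Int. Math. Res. Not. (2011); arXiv:0907.2858.

\bibitem{B} L.~M.~Bregman, {\em Some properties of nonnegative matrices and their
permanents}, Soviet Math. Dokl. {\bf 14} (1973), 945--949.

\bibitem{BC} A.~Bristiel and P.~Caputo, {\em Entropy inequalities for random walks
and permutations}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 60} (2024);
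arXiv:2109.06009.

\bibitem{CS} P.~Caputo and J.~Salez, {\em Entropy factorization via curvature},
arXiv:2407.13457.

\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin, {\em Subadditivity of the entropy
and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. {\bf 19}
(2009); arXiv:0710.0870.

\bibitem{CLL} E.~Carlen, E.~H.~Lieb and M.~Loss, {\em An inequality of Hadamard type
for permanents}, Methods Appl. Anal. {\bf 13} (2006), 1--17; arXiv:math/0508096.

\bibitem{CKP} F.~Cobos, T.~K\"uhn and J.~Peetre, {\em Multilinear forms of Hilbert
type and some other distinguished forms}, Integral Equations Operator Theory
{\bf 56} (2006), 57--70.

\bibitem{R} B.~Roos, {\em New inequalities for permanents and hafnians and some
generalizations}, arXiv:1906.06176.

\bibitem{S} A.~Samorodnitsky, {\em An upper bound for permanents of nonnegative
matrices}, J. Combin. Theory Ser. A {\bf 115} (2008), 279--292; arXiv:math/0605147.

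\end{thebibliography}
\end{document}
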